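\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Kl}{Kl}

\title{On real structures of cyclic coverings of a rigid surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kharlamov and Kulikov found two strongly rigid surfaces with $c_1^2=3c_2$,
one without anti-holomorphic diffeomorphisms, the other with a single real
structure, which is not maximal. We give a short proof that such surfaces
exist. They arise as generic unramified cyclic coverings of one classical
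surface, and the Sylow theorems make it unnecessary to find their
automorphisms. The two original examples are also recovered, by a separate
short argument.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A real structure on a compact complex manifold $X$ is an anti-holomorphic
involution. Its fixed set $X_\R$ obeys the Smith--Thom inequality
$\dim H_*(X_\R;\Z/2)\le\dim H_*(X;\Z/2)$, and the structure is
\emph{maximal} when equality holds. Every curve can be deformed to a real
one, and even to a maximal one. Kharlamov and Kulikov \cite{KK} showed that
for surfaces each of these two steps can fail.

Their examples are \emph{Miyaoka--Yau surfaces}: smooth projective surfaces
with $K$ ample and $K^2=3e$, where $e$ is the Euler characteristic. Such a
surface $X$ is a quotient of the ball \cite{Y}. Consequently it is alone in
its deformation class, and it is \emph{strongly rigid}: a complex surface
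diffeomorphic to $X$ is isomorphic to $X$ or to its conjugate $\bar X$ (see
\cite{CV,S,BPV}). Like \cite{KK}, we take these facts as known.

\begin{theorem}[Kharlamov--Kulikov]\label{main}
There are Miyaoka--Yau surfaces $X_1$ and $X_2$, with the same $K^2$ and
$e$, such that
\begin{enumerate}
\item[(i)] $X_1$ has no anti-holomorphic diffeomorphism. In particular, it
has no real structure, and the diffeomorphic surfaces $X_1$ and $\bar X_1$
are not deformation equivalent.
\item[(ii)] $X_2$ has a real structure, unique up to conjugation by
automorphisms, and this structure is not maximal.
\end{enumerate}
\end{theorem}

The proof in \cite{KK} (see also \cite{KK2}) selects two special coverings
of the plane branched over nine lines. It shows that all their automorphisms
and anti-automorphisms descend to the plane, and then finds them from tables
of characters. Fake projective planes also satisfy (i) \cite{KK}, but their
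existence is a hard theorem \cite{Mu}. Other surfaces that cannot be deformed
to their conjugates were built from non-abelian group actions on products of
curves by Catanese \cite{C}, and rigid ones by Bauer, Catanese and Grunewald
\cite{BCG}. Those surfaces have $K^2=2e$.

The proof below needs neither special branching data nor a descent theorem.
We start from a \emph{real} Miyaoka--Yau surface $Y$ and take an unramified
$\Z/p$-covering. It is defined by a generic class in $H^1(Y;\Z)$ for (i), and
by a generic anti-invariant class for (ii). The deck group is then a Sylow
subgroup of the automorphism group. This reduces both assertions to its
normalizer, whose elements descend to $Y$ by definition.

The surface $Y$ is due to Hirzebruch \cite{H}, and its maps to the Fermat
quintic are well known; see \cite{Is,BC}. Destroying symmetries by passing to
a covering is a familiar idea too. It is used for real hyperbolic manifolds
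by Long and Reid \cite{LR} and by Belolipetsky and Lubotzky \cite{BL}, and
for holomorphic automorphisms of non-arithmetic ball quotients by Lubotzky
and Stover \cite{LS}. Closest to our construction is that of Jones \cite{J},
who obtains chiral hypermaps from the homology of a Riemann surface modulo
$p$. Lemma \ref{sylow}(i) is the classical Frattini argument.

Section 1 contains two lemmas on coverings, and Section 2 describes $Y$. The
proof of Theorem \ref{main} ends in Section 3. The last two sections are
supplements and are not used in it. Section 4 determines the automorphisms
and real structures of the two surfaces of \cite{KK}, which have a smaller
$K^2$ than ours. Section 5 deals with fake projective planes and with higher
dimensions.

\section{Real structures on Galois coverings}

As in \cite{KK}, $\Kl X$ denotes the group of all holomorphic and
anti-holomorphic diffeomorphisms of $X$. It contains $\Aut X$ with index at
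most $2$, so it is finite if $X$ is of general type. Besides the Sylow
theorems we use Burnside's transfer theorem: a Sylow subgroup of a finite
group that is central in its normalizer has a normal complement
\cite[Theorem 7.4.3]{G}.

\begin{lemma}\label{sylow}
Let $X$ be of general type, let $G\subset\Aut X$ be a subgroup of odd prime
order $p$, and let $N$ be its normalizer in $\Kl X$.
\begin{enumerate}
\item[(i)] If $N=G$, then $\Kl X=\Aut X$.
\item[(ii)] If $N$ is dihedral of order $2p$ and its reflections are
anti-holomorphic, then all real structures of $X$ are conjugate under
$\Aut X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $G$ is its own normalizer in $A=\Aut X$. A proper subgroup of a
finite $p$-group is never its own normalizer, so $G$ is a Sylow subgroup
of $A$.

(i) For $h\in\Kl X$, the group $hGh^{-1}$ is another Sylow subgroup of $A$.
Hence $ah\in N=G$ for some $a\in A$, and $h$ is holomorphic.

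(ii) By Burnside's theorem $G$ has a normal complement $B$ in $A$. It
consists of the elements of $A$ of order prime to $p$. So $B$ is normal in
$\Kl X$, and $(\Kl X)/B\simeq N$. Two real structures $s,t$ map to
reflections in this quotient. After conjugating $t$ by an element of $G$, we
may assume that these reflections are distinct. Then the order of $st\in A$
is divisible by $p$, so a power of $st$ generates a conjugate $G'$ of $G$.
Since $st$ normalizes $G'$, it lies in $G'$. Thus $\langle s,t\rangle$ is
dihedral of order $2p$, and $s$ is conjugate to $t$ by a power of $st$.
\end{proof}

\begin{lemma}\label{realpart}
Let $f\colon X\to Y=X/G$ be a Galois covering of projective surfaces,
possibly branched, with $G$ abelian of odd order. Let $s\in\Kl X$ be a lift
of a real structure of $Y$ such that $s\gamma s^{-1}=\gamma^{-1}$ for all
$\gamma\in G$. Then $s$ is a real structure, and $f\colon X_\R\to Y_\R$ is a
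homeomorphism.
\end{lemma}

\begin{proof}
The element $s^2\in G$ commutes with $s$, so it equals its inverse and is
trivial. If $f(x)\in Y_\R$, then $s(x)=\delta x$ with $\delta\in G$. The
point $\gamma x$ is real exactly when $\gamma^2=\delta$ modulo the stabilizer
of $x$. As $|G|$ is odd, this singles out one point of the fiber. So
$X_\R\to Y_\R$ is a continuous bijection of compact Hausdorff spaces.
\end{proof}

\section{Hirzebruch's covering branched over the complete quadrilateral}

Consider the lines $x=0$, $x=1$, $y=0$, $y=1$, $x=y$ and the line at
infinity. Blowing up their four triple points gives a del Pezzo surface $S$
with $K_S^2=5$ and $e(S)=7$. The six lines and the four exceptional curves
form a normal crossing divisor $\Delta\sim-2K_S$. It has $15$ nodes, three on
each component. Let $f\colon Y\to S$ be the normalization of $S$ in the
extension of $\C(x,y)$ of degree $5^5$ given by
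\[
u_1^5=x,\qquad u_2^5=1-x,\qquad u_3^5=y,\qquad u_4^5=1-y,\qquad u_5^5=x-y .
\]
Conjugating all the coordinates defines a real structure $\sigma$ on $Y$,
which inverts the deck transformations of $f$.

\begin{lemma}[Hirzebruch]
$Y$ is a Miyaoka--Yau surface with $e(Y)=1875$.
\end{lemma}

\begin{proof}
At a point of $\Delta$, each branch has a local equation that is a quotient
of two of the functions $1$, $x$, $1-x$, $y$, $1-y$, $x-y$. Conversely, each
of these functions is a unit times a Laurent monomial in those local
equations. So $Y$ is smooth, and over $\Delta$ the map $f$ has the local form
$(z_1^5,z_2)$ or $(z_1^5,z_2^5)$. Hence
$K_Y\equiv f^*(K_S+\frac45\Delta)\equiv-\frac35f^*K_S$ is ample, and
$K_Y^2=5625$. The complement of $\Delta$, its smooth part and its set of
nodes have Euler characteristics $2$, $-10$ and $15$. Therefore
$e(Y)=2\cdot5^5-10\cdot5^4+15\cdot5^3=1875$.
\end{proof}

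Put $H=H^1(Y;\Z)$ and $H^-=\{a\in H\mid\sigma^*a=-a\}$.

\begin{lemma}\label{scalar}
The lattice $H^-$ is nonzero. The only elements of $\Kl Y$ that act on it as
scalars are $1$ and $\sigma$, and only $1$ acts as a scalar on $H$.
\end{lemma}

\begin{proof}
Let $V$ be the space of holomorphic $1$-forms on $Y$. Each of the pairs
\[
(v,w)=(u_1,u_2),\quad (u_3,u_4),\quad (u_3/u_1,\,u_5/u_1)
\]
defines a dominant rational map from $Y$ to the Fermat curve $v^5+w^5=1$. The
forms $\eta=dv/w^4$, $v\eta$, $w\eta$ are holomorphic on the projective
curve, so they pull back to nonzero elements of $V$. An automorphism of $Y$
that acts on $V$ as a scalar preserves their ratios $v$ and $w$. It therefore
preserves $u_1,\dots,u_5$ and is the identity.

Taking real parts identifies $V$ with $H\otimes\R$. Automorphisms act on $V$
linearly over $\C$, and $\sigma$ acts as an anti-linear involution. Hence
$0\ne H^-\ne H$, and $H^-$ spans $V$ over $\C$. Suppose that $g\in\Kl Y$ is a
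scalar on $H^-$. One of $g$, $g\sigma$ is holomorphic, so it is a scalar on
$V$ and equals $1$. Finally, $\sigma$ is not a scalar on $H$, because
$0\ne H^-\ne H$.
\end{proof}

\section{Two cyclic coverings}

Put $\Gamma_1=\{1\}$ and $\Gamma_2=\{1,\sigma\}$. A nonzero lattice is not a
finite union of sublattices of smaller rank. So, by Lemma \ref{scalar}, there
are nonzero classes $a_1\in H$ and $a_2\in H^-$ such that $a_i$ is not an
eigenvector of any $g\in\Kl Y\setminus\Gamma_i$. Fix an odd prime $p$ that
divides none of the finitely many nonzero vectors
\[
a_i\in H,\qquad a_i\wedge g^*a_i\in\Lambda^2H
\qquad(i=1,2,\ \ g\notin\Gamma_i).
\]
Modulo $p$, the class $a_i$ gives an epimorphism
$\varphi_i\colon\pi_1(Y)\to\Z/p$. Let $X_i\to Y$ be the corresponding
unramified covering, with deck group $G\simeq\Z/p$. Each $X_i$ is a
Miyaoka--Yau surface with $e(X_i)=1875p$.

The normalizer $N_i$ of $G$ in $\Kl X_i$ consists of the lifts of elements of
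$\Kl Y$. An element $g$ lifts exactly when it preserves $\ker\varphi_i$, that
is, when $g^*a_i$ is proportional to $a_i$ modulo $p$. By the choice of $p$,
\begin{equation}
N_i/G=\Gamma_i .\tag{3.1}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By (3.1) we have $N_1=G$, and Lemma \ref{sylow}(i) applies.

(ii) By (3.1) the group $N_2$ is generated by $G$ and a lift $s$ of $\sigma$.
Since $\sigma^*a_2=-a_2$, conjugation by $s$ inverts $G$. Thus $s$ is a real
structure by Lemma \ref{realpart}, and it is unique up to conjugation by
Lemma \ref{sylow}(ii). Lemma \ref{realpart}, applied to $X_2\to Y$ and to
$Y\to S$, identifies its real part with $S_\R$. This is $\R\PP^2$ blown up at
four points, so its total Betti number modulo $2$ is $7$. That of $X_2$ is at
least $e(X_2)>7$.
\end{proof}

\begin{remark}
Varying $p$ gives infinitely many pairs $X_1,X_2$. For large $p$ the whole
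group can be read off from Xiao's bound $|\Aut X|\le42^2K_X^2$ for minimal
surfaces of general type \cite{X}. If $p>42^2K_Y^2$, then $G$ has fewer than
$p$ conjugates in $\Aut X_i$, so it is the only Sylow $p$-subgroup. Hence
$\Kl X_1=G$ and $\Kl X_2=G\rtimes\Z/2$.
\end{remark}

\section{The examples of Kharlamov and Kulikov}

The construction in this section and the numerical argument of Lemma
\ref{degree} come from \cite{KK}. What changes is the sequel: Lemma
\ref{labels} replaces both the descent through rational functions and the
tables of characters.

Let $\omega=e^{2\pi i/3}$, and let $L_1,\dots,L_9\subset\PP^2$ be, in this
order, the lines
\[
x_1/x_3=1,\ \omega,\ \omega^2;\qquad
x_2/x_3=\omega,\ 1,\ \omega^2;\qquad
x_1/x_2=\omega^2,\ \omega,\ 1 .
\]
They meet only in twelve triple points $t=ijk$, four on each line. Give $L_i$
a label $g_i\in G=(\Z/5)^2$, and give $t=ijk$ the label $g_t=g_i+g_j+g_k$. We
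use two labelings, writing $ab$ for $(a,b)$:
\[
\begin{array}{c|ccccccccc}
i&1&2&3&4&5&6&7&8&9\\ \hline
Z_1&11&10&11&33&30&01&01&02&11\\
Z_2&01&10&10&01&10&01&12&12&03
\end{array}
\]
\[
\begin{array}{c|cccccccccccc}
t&123&456&789&147&258&369&159&267&348&168&249&357\\ \hline
Z_1&32&14&14&40&42&23&02&12&41&14&04&42\\
Z_2&21&12&22&14&32&14&14&23&23&14&14&32
\end{array}
\]
Let $P$ be the plane blown up at the twelve points, with exceptional curves
$E_t$ and strict transforms $L_i'$. In both cases $\sum g_i=0$. So there is a
$G$-covering $Z\to P$, where $Z=Z_1$ or $Z_2$, with monodromy $g_i$ around
$L_i'$ and $g_t$ around $E_t$. Whenever $t\in L_i$, the labels $g_i,g_t$ form
a basis of $G$. Hence one point lies over $L_i'\cap E_t$, and the covering
has the form $(z_1^5,z_2^5)$ there. It follows that $Z$ is smooth, and that
the reduced preimages $C_i$ of $L_i'$ and $D_t$ of $E_t$ are smooth and
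connected.

\begin{lemma}\label{degree}
$Z$ is a Miyaoka--Yau surface with $K^2=333$. The $D_t$ are its only
irreducible curves of canonical degree $3$.
\end{lemma}

\begin{proof}
We have $C_i^2=-3$, $D_t^2=-1$, and $C_iD_t=1$ for $t\in L_i$. Since
$-3K_P\sim\sum L_i'$, the ramification formula gives
$3K\sim7\sum C_i+12\sum D_t$. Thus $KC_i=9$, $KD_t=3$ and $K^2=333$. Any other
irreducible curve $F$ meets this divisor, because its image in $\PP^2$ meets
the lines. So $3KF=7m+12n$ with integers $m,n\ge0$, not both zero. This
number is positive and is not $9$. That proves the second claim and, by the
Nakai criterion, the ampleness of $K$. Counting by strata as in Section 2
gives $e(Z)=25\cdot9-5\cdot30+36=111$.
\end{proof}

\begin{lemma}\label{labels}
Each $h\in\Kl Z$ descends to an element $\bar h\in\Kl\PP^2$ that permutes the
nine lines and preserves their labels.
\end{lemma}

\begin{proof}
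The automorphisms fixing $D_t$ pointwise form a finite group. It acts
faithfully on a normal line to $D_t$, so it is cyclic, and
$\langle g_t\rangle$ is its only subgroup of order $5$. By Lemma
\ref{degree}, $h$ permutes the $D_t$. Hence it normalizes $G$, which the
$g_t$ generate. So $h$ descends to $P$, where it preserves the branch curve
and $\bigcup E_t$. It then descends to $\PP^2$ and induces a permutation
$\pi$ of the lines.

The element $g_i$ fixes $C_i$ pointwise and turns its normal lines through
$2\pi/5$. So conjugation by $h$ takes $g_i$ to $\pm g_{\pi(i)}$, where the
sign is $+$ exactly when $h$ is holomorphic. Thus $g_i\mapsto g_{\pi(i)}$
extends to an automorphism of $G$, which preserves the number of lines
carrying each label. For $Z_1$, only $11$ occurs three times and only $01$
twice. For $Z_2$, only $12$ occurs twice and only $03$ once. In both cases
the automorphism fixes a basis, so it is the identity.
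\end{proof}

\begin{proposition}[Kharlamov--Kulikov]
We have $\Kl Z_1=G$ and $\Kl Z_2=G\rtimes\langle s\rangle$, where $s$ is a
real structure that inverts $G$. All real structures of $Z_2$ are conjugate
under $G$, and they are not maximal.
\end{proposition}

\begin{proof}
The points $123$, $456$, $789$, $159$ are the three coordinate points and
$(1:1:1)$. If $\bar h$ fixes them, it is the identity or the standard
conjugation $c$. The latter permutes the lines as $(23)(46)(78)$.

For $Z_1$, the labels of $L_2,L_4,L_5,L_8$ occur once each, so these lines
are invariant. If two lines through a triple point are invariant, so is the
third. This gives $L_3,L_6,L_9$, and then $L_1,L_7$. Hence $\bar h=1$.

For $Z_2$, the points $123$, $456$, $789$ are fixed, since no other triple
points have their labels. Among the lines through $123$ the label singles out
$L_1$, and among those through $456$ it singles out $L_5$. So $159$ is fixed,
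and $\bar h\in\{1,c\}$. Conversely, $c$ preserves the labels and reverses the
loops around the lines, so it has a lift $s$ that inverts $G$. By Lemma
\ref{realpart}, $s$ is a real structure with real part $P_\R$. Only the four
triple points above are real, so $P_\R$ has total Betti number $7<111$.
Finally, the conjugates $\gamma^{-1}s\gamma=s\gamma^2$, $\gamma\in G$,
exhaust $sG$.
\end{proof}

\section{Fake projective planes and higher dimensions}

\noindent\textbf{A.} A fake projective plane is a surface of general type
with $p_g=q=0$ and $K^2=9$. It is a ball quotient with the Betti numbers of
$\PP^2$ (see \cite{Y,BPV}). For completeness we include the result of
\cite{KK} on these surfaces. The argument is a variant of theirs, with the
signature theorem in place of the holomorphic Lefschetz formula.

\begin{theorem}[Kharlamov--Kulikov]
If $X$ is a fake projective plane, then $\Kl X$ has odd order. In particular,
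$\Kl X=\Aut X$.
\end{theorem}

\begin{proof}
An involution $t\in\Kl X$ would be an isometry of the Bergman metric, so its
fixed set would be totally geodesic. Let $F$ be the part of this set of real
dimension two, possibly empty. The curvature is negative, so $e(F)\le0$. If
$t$ is anti-holomorphic, then $F$ is the whole fixed set, and the Lefschetz
formula gives $e(F)=1-1+1=1$. If $t$ is holomorphic, then $F^2$ equals the
equivariant signature of $t$ \cite{AS}, which is $1$. A smooth totally
geodesic complex curve satisfies $e(F)=2F^2$ \cite{BHH}, so $e(F)=2$. Both
cases contradict $e(F)\le0$.
\end{proof}

\noindent\textbf{B.} The proof of Theorem \ref{main}(i) uses very little
about $Y$. It shows that \emph{every projective manifold $Y$ of general type
with $b_1(Y)>0$ has an unramified cyclic covering $X$ without
anti-holomorphic diffeomorphisms}. Indeed, an anti-holomorphic $g\in\Kl Y$
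acts anti-linearly on the holomorphic $1$-forms, so it is not a scalar on
$H^1(Y;\Z)$. Choose a class and a prime $p$ as in Section 3, with $\Aut Y$ in
place of $\Gamma_1$ and with $p>|\Aut Y|$. The normalizer $N$ of the deck
group $G$ then lies in $\Aut X$, and $[N:G]$ is prime to $p$. So $G$ is a
Sylow subgroup of $\Aut X$, and the proof of Lemma \ref{sylow}(i) applies.

\end{document}
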